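\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{main}{Theorem}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\X}{\mathcal X}

\begin{document}

\title{Smooth rigidity of the free orthogonal quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all the isomorphisms between the algebras of smooth functions on the quantum groups $O_n^+$, with $n\geq3$. They exist only for equal values of $n$, and each of them is composed of an inner automorphism, a translation and possibly the transposition. Thus the smooth algebra alone determines the quantum group, together with its coordinates.
\end{abstract}

\maketitle

\section*{Introduction}

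One can ask how much of a compact quantum group is left when its comultiplication is forgotten. For a Lie group only a manifold is left, with all its diffeomorphisms. We show that for Wang's quantum group $O_n^+$ (\cite{wa}), with $n\geq3$, essentially nothing is lost.

The algebras involved are determined by the joint law of the coordinates $u_{ij}$ with respect to the Haar functional. Banica and Collins computed the moments of this law in \cite{bc}, as a step towards a model for $A_o(n)$, and proved that the normalised coordinates become free semicircular variables as $n\to\infty$. The law of one coordinate was later found in \cite{bcz}.

Much of the subsequent work is about identifying the algebras generated by these variables. The von Neumann algebra $L^\infty(O_n^+)$ is a full factor (\cite{vv}), which is not a free group factor (\cite{bv}). The $K$-theory and the $L^2$-Betti numbers are known, and do not depend on $n$ (\cite{vo}, \cite{ve3}, \cite{cht}). The isomorphism of the free group factors announced in \cite{oa} indicates how much a completion can forget.

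Here we consider the algebra $H^\infty(O_n^+)$ of elements with rapidly decreasing Peter--Weyl expansion, introduced by Vergnioux in \cite{ve2}, along with the Sobolev algebras $H^s(O_n^+)$. Our result is an analogue of Mostow's rigidity theorem, in that every diffeomorphism turns out to be an isometry, up to an inner automorphism.

\begin{main}
Let $n,m\geq3$ and $5/2<s\leq\infty$, and denote by $u,v$ the fundamental matrices of $O_n^+,O_m^+$. If a $*$-isomorphism
$$\theta:L^\infty(O_n^+)\to L^\infty(O_m^+)$$
maps $H^s(O_n^+)$ onto $H^s(O_m^+)$, then $n=m$, and there are a unitary $w\in L^\infty(O_n^+)$ and matrices $a,c\in O_n$ such that
$$\theta(u_{ij})=w(avc)_{ij}w^*\quad(\forall i,j)\qquad\mbox{or}\qquad\theta(u_{ij})=w(av^tc)_{ij}w^*\quad(\forall i,j).$$
\end{main}

In particular the $*$-algebras $H^\infty(O_n^+)$ are pairwise non-isomorphic, and their automorphisms form, modulo the inner automorphisms of $L^\infty(O_n^+)$, the compact group
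$$\big((O_n\times O_n)/\{\pm1\}\big)\rtimes\mathbb Z_2.$$
For a free group $F_n$, by contrast, the corresponding group contains $Out(F_n)$. We also find all the derivations from the polynomial algebra into $L^2(O_n^+)$. We have not found any of these statements in the literature. We do not classify the isomorphisms of the von Neumann algebras without a regularity assumption.

The proof has two parts.

I. A smooth orthogonal matrix close to $u$ is conjugate to a translate of $u$. This is a local rigidity statement in the spirit of Weil (\cite{we}). It comes from an estimate for the linearised orthogonality relation, with loss of one derivative. The estimate is obtained by computing a flux through the spheres of Vergnioux's quantum Cayley tree (\cite{ve1}, \cite{ve3}), as in Rellich's uniqueness theorem for the Helmholtz equation.

II. Local rigidity holds also with matrix coefficients. It applies therefore to the ``quantum translations'' coming from finite dimensional representations close to classical ones. By a generation theorem of Chirvasitu (\cite{ch}) there are enough of these to approximate the Haar functional, and in the limit we control the comultiplication. Recovering a group from a unitary conjugate of its comultiplication is an idea of Ioana, Popa and Vaes (\cite{ipv}), see also \cite{dv} for quantum groups. Our version uses Voigt's torsion-freeness theorem (\cite{vo}).

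Sections 1 and 2 contain preliminaries. In 3, 4, 5 we prove the linear estimate, and we apply it to derivations and to local rigidity. In 6, 7, 8 we compare two smooth structures, through their translations, their quantum translations and their comultiplications. The theorem is proved in 9.

\section{Smooth functions}

We fix $n\geq3$. A matrix over a $*$-algebra is called orthogonal if it is unitary and its entries are self-adjoint. Let $A$ be the universal $*$-algebra generated by the entries of an orthogonal $n\times n$ matrix $u$, with comultiplication $\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$. Its Haar functional $\tau$ is a trace. We put $M=L^\infty(O_n^+)$ and $H=L^2(M,\tau)$.

For $a\in M_n(D)$ we denote by $au$ the matrix $(\sum_ka_{ik}\otimes u_{kj})$. Morphisms, and conjugations $y\to wyw^*$, are applied to matrices entry by entry. The letter $C$ stands for constants which may change from line to line.

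Let $V=\mathbb C^n$, and let $V_k\subset V^{\otimes k}$ be the space of tensors killed by all contractions of two adjacent legs. These spaces carry the irreducible corepresentations (\cite{ba}). Their dimensions satisfy
$$d_{-1}=0,\qquad d_0=1,\qquad d_{k+1}=nd_k-d_{k-1}.$$
The numbers $q_k=d_{k-1}/d_k$ increase to the root $q<0.4$ of $q+q^{-1}=n$. We have $d_k\geq q^{-k}$ and $q_{k+1}-q_k=1/(d_kd_{k+1})$.

By Peter--Weyl theory $H=\bigoplus_kV_k\otimes V_k$, where $\xi\otimes\eta$ corresponds to
$$\sqrt{d_k}\sum\xi_{i_1\ldots i_k}\eta_{j_1\ldots j_k}u_{i_1j_1}\ldots u_{i_kj_k}.$$
The $k$-th summand is called level $k$. We denote by $P_k$ the projection onto it, and we use notations such as $P_{\geq k}$, also on tensor products of $H$ with other spaces. The Hilbert norm is $\|x\|$, and the norm of $M$ is $\|x\|_{op}$.

\begin{definition}
$H^s$ is the space of $x\in H$ such that
$$\|x\|_s^2=\sum_k(k+1)^{2s}\|P_kx\|^2$$
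is finite, and $H^\infty$ is the Fr\'echet space $\bigcap_sH^s$.
\end{definition}

We use the inequality $\|P_kx\|_{op}\leq C(k+1)\|P_kx\|$, proved in \cite{ve2}.

\begin{lemma}
For $5/2<s<\infty$ the space $H^s$ is a Banach $*$-algebra, continuously included in $M$, and
$$\|xy\|_1\leq C(\|x\|_s\|y\|+\|x\|\,\|y\|_s).$$
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $\sum_k(k+1)\|P_kx\|_{op}\leq C\|x\|_s$. In
$$xy=\sum_k(P_kx)(P_{\leq k}y)+\sum_k(P_{<k}x)(P_ky)$$
the $k$-th terms have level at most $2k$, and this gives the inequality. To bound $\|xy\|_s$, group the terms according to the smaller level instead, and use
$$\|P_{\geq j}((P_kx)(P_{\geq k}y))\|\leq\|P_kx\|_{op}\|P_{\geq j/2}y\|$$
along with the fact that $\|z\|_s^2$ is comparable to $\sum_j(j+1)^{2s-1}\|P_{\geq j}z\|^2$.
\end{proof}

The translations $u\to auc$ with $a,c\in O_n$, and the transposition $u\to u^t$, define automorphisms of $A$. They preserve $\tau$, as is clear from the integration formula in \cite{bc}. They preserve the filtration by degree, hence the levels. Thus they act on $M$, and isometrically on each $H^s$.

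More generally, a $*$-representation $\sigma:A\to M_N=M_N(\mathbb C)$ gives a morphism
$$\beta_\sigma=(\sigma\otimes id)\Delta.$$
This preserves the normalised traces and the levels. So it extends to a normal morphism $M\to M_N\otimes M$ which is isometric for all norms $\|\cdot\|_s$. It follows that $(\sigma,x)\to\beta_\sigma(x)$ is jointly continuous for these norms.

\section{Left and right multiplications}

The description of $H$ by creation operators given here is standard, see \cite{ve1}, \cite{vv}. We include proofs because we need explicit constants.

Let $S_i,S_i':V_k\to V_{k+1}$ send $\xi$ to the projections of $e_i\otimes\xi$ and $\xi\otimes e_i$. They satisfy $S_iS'_j=S'_jS_i$, and their adjoints contract the first and the last leg with $e_i$. So $\sum_iS_iS_i^*=1$ on $V_k$ for $k\geq1$. If $\cup_l$ inserts $\sum_je_j\otimes e_j$ at the places $l,l+1$, we have the formula of \cite{fk}:
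$$S_i\xi=e_i\otimes\xi+\sum_{l=1}^k(-1)^l\frac{d_{k-l}}{d_k}\cup_lS_i^*\xi.$$
Indeed, the sum is orthogonal to $V_{k+1}$, and the right side is killed by the adjacent contractions, by the recursion for $d_k$.

Contract the first or the last leg with $e_j$, and project onto $V_k$. Only one term of the sum survives, and we get on $V_k$:
\begin{align}
S_j^*S_i&=\delta_{ij}-q_kS_jS_i^*,\label{wenzl}\\
S_j'^*S_i&=S_iS_j'^*+(-1)^kd_k^{-1}S_j'S_i^*\qquad(k\geq1).\label{cross}
\end{align}
In particular $\sum_iS_i^*S_i=1/q_{k+1}$. The matrix $p=(S_i^*S_j)$ is the projection of $V\otimes V_k$ onto $V_{k+1}$. For $k\geq1$ we have $1-p=tt^*$, where
$$t=\sqrt{q_k}\sum_ie_i\otimes S_i:V_{k-1}\to V\otimes V_k$$
is an isometry. We define $p',t'$ in the same way, using $S_i'$.

Let $\lambda_{ij},\rho_{ij}$ be the left and right multiplications by $u_{ij}$ on $H$. Each is the sum of a part which raises the level by one, and of its adjoint, which lowers it. We mark these parts by $+$ and $-$. On level $k$,
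$$\lambda_{ij}^+=\sqrt{q_{k+1}}\,S_i\otimes S_j,\qquad\rho_{ij}^+=\sqrt{q_{k+1}}\,S_i'\otimes S_j'.$$
These two operators commute, so (\ref{cross}) gives
\begin{equation}\label{almost}
\|[\lambda^+_{ij},\rho_{i'j'}]P_k\|+\|[\lambda_{ij},\rho^+_{i'j'}]P_k\|\leq Cq^k.
\end{equation}

We will need twisted versions of the unitary matrices $\lambda,\rho$.

\begin{definition}
A twist consists of a Hilbert space $K$, a matrix $c\in O_n$, and unitaries $a,b\in M_n(B(K))$ with $\|a^t\|,\|b^t\|\leq1.1$, such that the entries of $a$ commute with those of $b$ and $b^*$. We put
$$\ell=a\lambda c,\qquad r=b\rho.$$
\end{definition}

Let $\X=V\otimes V\otimes K\otimes H$ be the space of matrices $\zeta=(\zeta_{ij})$ over $K\otimes H$, and let $\Sigma$ be the transposition on $\X$. We write $\ell_1,r_1$ and $\ell_2,r_2$ for the actions of $\ell,r$ using the first and the second copy of $V$. Level $k$ of $\X$ is
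$$(V\otimes K\otimes V_k)\otimes(V\otimes V_k),$$
where the first $V$ is grouped with the first $V_k$. On the first and on the second bracket respectively we have the projections
$$L_1=apa^*,\quad R_1=bp'b^*,\qquad\qquad L_2=c^*pc,\quad R_2=p'.$$
Those with index $1$ commute with those with index $2$. In the untwisted case $L_1,L_2$ correspond to the orientation projections of \cite{ve1}.

By (\ref{wenzl}), the matrix $(\lambda^+)^*\lambda^+$ is $p$ acting with the second $V_k$, and $\lambda^+(\lambda^+)^*$ is $1-p$ acting with the first $V_k$. With $L^\perp=1-L$, this gives
\begin{equation}\label{orient}
\ell_1^+\Sigma=\ell_1\Sigma L_2=L_1^\perp\ell_1\Sigma,
\end{equation}
and similarly for $r,R_1,R_2$.

\begin{lemma}
On levels $k\geq2$ we have $\|L_1^\perp R_1^\perp\|\leq2/3$ and $\|L_2^\perp R_2^\perp\|\leq1/2$. In particular $L_i+R_i\geq1/3$ on these levels.
\end{lemma}

\begin{proof}
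The first norm is that of $t'^*b^*at$. By (\ref{cross}), this operator on $K\otimes V_{k-1}$ is
$$q_k\sum_l\Big(\sum_ia_{li}S_i\Big)\Big(\sum_jb_{lj}S_j'\Big)^*\pm\frac1{d_k}\sum_{ij}S_j'(b^*a)_{ji}S_i^*.$$
The rows $(S_i)$ and $(S_i')$ are contractions, so its norm is at most $1.21(d_{k-1}+1)/d_k$. Since $n\geq3$ and $k\geq2$ we have $d_k\geq2d_{k-1}+2$. The second norm is treated in the same way, without the factor $1.21$. The last assertion follows from $\|L^\perp+R^\perp\|\leq1+\|L^\perp R^\perp\|$.
\end{proof}

For $h\in K\otimes H$ consider the matrices
$$\hat\ell h=(\ell_{ij}h),\qquad\hat rh=(r_{ij}h),\qquad\partial h=\hat\ell h-\hat rh.$$
From level $k-1$ to level $k$, the map $\sqrt{q_k}\,\hat\ell^+=at\otimes c^*t$ is an isometry onto the range of $L_1^\perp L_2^\perp$. The map $\hat\ell^-$ has norm at most $\sqrt q$, and takes values in the range of $L_1$. The same holds for $\hat r$, with $R$ in place of $L$.

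Define $G,G':\X\to K\otimes H$ to be zero on levels $0,1$, and by
$$G=q_k(\hat\ell^+)^*,\qquad G'=-q_k(\hat r^+)^*$$
on level $k\geq2$. Thus $G\zeta=0$ means $L_1^\perp L_2^\perp P_{\geq2}\zeta=0$.

\begin{lemma}
The operators $G\partial,G'\partial$ vanish on level $0$. On levels $\geq1$ they are within $3/4$ of the identity, for each norm $\|\cdot\|_s$ with $s\geq0$.
\end{lemma}

\begin{proof}
The first assertion is clear. On levels $\geq1$ we have $G\partial=1-G\hat r^+-G\hat r^-$. The second term preserves the level, and has norm at most $1/3$ by lemma 2.1. The third one lowers the level by two, and has norm at most $q$. The case of $G'$ is the same.
\end{proof}

\begin{corollary}
Let $D$ be a von Neumann algebra with a faithful normal semifinite trace, let $a,b\in M_n(D)$ be orthogonal, and let $c\in O_n$. If $h\in L^2(D)\otimes H$ satisfies $(auc)_{ij}h=h(bu)_{ij}$ for all $i,j$, then $h\in L^2(D)\otimes1$.
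\end{corollary}

\begin{proof}
Let $a$ act on the left and $b$ on the right of $K=L^2(D)$. This is a twist, and $\partial h=0$.
\end{proof}

In particular $M$ is a factor, and the nontrivial translations are outer.

\section{The linear estimate}

We fix a twist. In this section the constants depend only on $n$. The operator to be studied is
$$F=\ell_1^*+\Sigma r_1^*.$$
In the untwisted case $F\zeta=u^t\zeta+\zeta^tu$ is the linearisation of the relation $u^tu=1$. We use also the following unitary, which is a two-sided version of the edge reversing operator of \cite{ve1}:
$$\Theta=\ell_1\Sigma r_1^*=\ell_1r_2^*\Sigma=r_2^*\ell_1\Sigma.$$
The two operators are related by
\begin{equation}\label{FT}
\ell_1F=1+\Theta,\qquad r_1\Sigma F=1+\Theta^*.
\end{equation}

\begin{lemma}
The operators $\Theta L_2$ and $\Theta^*L_1$ map level $k$ into levels $k$ and $k+2$. On level $k$, the operators
$$\Theta L_2-L_1^\perp\Theta,\qquad\Theta^*L_1-L_2^\perp\Theta^*$$
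have norm at most $Cq^k$.
\end{lemma}

\begin{proof}
By (\ref{orient}) we have $\Theta L_2=r_2^*\ell_1^+\Sigma$ and $\Theta^*L_1=\Sigma r_2(\ell_1^-)^*$. The first difference is $[r_2^*,\ell_1^+]\Sigma$, the second one is its adjoint, and (\ref{almost}) applies.
\end{proof}

We look first at a vector $\eta$ of a single level $k$. We put
$$F^+\eta=P_{k+1}F\eta=\ell_1^*L_1\eta+\Sigma r_1^*R_1\eta,\qquad\omega(\eta)=\|R_1L_2\eta\|+\|L_1R_2\eta\|.$$

\begin{lemma}
For $k\geq0$ we have, with $\mu_k^2=q_{k+1}/q_{k+2}\geq1/2$,
$$\|P_{k+2}\Theta\eta\|=\mu_k\|R_1L_2\eta\|,\qquad\|P_{k+2}\Theta^*\eta\|=\mu_k\|L_1R_2\eta\|.$$
Moreover $\omega(\eta)\leq C\|F^+\eta\|$.
\end{lemma}

\begin{proof}
On level $k$, the operator $P_{k+2}\Theta$ is $\sqrt{q_{k+1}q_{k+2}}$ times a tensor product. On the first bracket we apply $\xi\to\sum_iS_i'(b^*\xi)_i$, which is a partial isometry with initial projection $R_1$, and then $q_{k+2}^{-1/2}at$. On the second one we apply $\xi\to\sum_jS_j(c\xi)_j$, which is a partial isometry with initial projection $L_2$, and then $q_{k+2}^{-1/2}t'$. This gives the first formula, and exchanging left and right gives the second. By (\ref{FT}), both norms are at most $\|F^+\eta\|$.
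\end{proof}

\begin{lemma}
Let $\eta$ have level $k\geq2$, with $L_1^\perp L_2^\perp\eta=0$. Then
$$\|\eta\|\leq C(\|L_1L_2\eta\|+\omega(\eta)),\qquad\|\eta\|\leq C\|F^+\eta\|.$$
\end{lemma}

\begin{proof}
We write $\approx$ for equality up to a vector of norm at most $C\omega(\eta)$. The operator $J=(L_1+R_1)^{-1}$ commutes with $L_2,R_2$. With $\eta'=JR_1\eta$ and $\eta''=JL_1\eta$ we have
$$\eta=\eta'+\eta'',\qquad L_2\eta'\approx0,\qquad R_2\eta''\approx0.$$
The vector $L_1\eta'=L_1\eta-L_1\eta''$ is therefore approximately killed by both $L_2$ and $R_2$. Since $L_2+R_2\geq1/3$, we get $L_1\eta'\approx0$. In the same way $R_1\eta''\approx0$. After projecting $\eta',\eta''$ we obtain
\begin{equation}\label{split}
\eta\approx\eta'+\eta'',\qquad\eta'\in L_1^\perp L_2^\perp\X,\qquad\eta''\in R_1^\perp R_2^\perp\X.
\end{equation}

Now use lemma 2.1. Up to errors $C\omega(\eta)$, the assumption on $\eta$ gives $\|\eta'\|\leq\frac13\|\eta''\|$, and we have
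$$\|L_1L_2\eta\|\geq\tfrac12\|\eta''\|,\qquad\|F^+\eta\|\geq\|L_1\eta\|-\|R_1\eta\|\geq\tfrac23\|\eta''\|-\|\eta'\|.$$
Both inequalities follow, the second one with the help of lemma 3.2.
\end{proof}

The second inequality bounds each level of $\zeta$ in terms of the higher ones, but iterating it costs an exponential factor. The unitarity of $\Theta$ reduces the cost to one derivative.

\begin{theorem}
If $\zeta\in\X$ satisfies $G\zeta=0$, then
$$\|P_{\geq2}\zeta\|\leq C\|P_{\geq3}F\zeta\|_1.$$
\end{theorem}

\begin{proof}
We may assume that all levels of $\zeta$ have the same parity. Put $\zeta_j=P_j\zeta$ and $z_j=\|\zeta_j\|$. Put $f_j=\|P_jF\zeta\|$ for $j\geq3$, $f_j=0$ otherwise, and $\epsilon_j=f_{j-1}+f_{j+1}$. We have $P_{k+1}F\zeta=F^+\zeta_k+P_{k+1}F\zeta_{k+2}$, so lemma 3.3 gives
\begin{equation}\label{back}
z_k\leq C(\epsilon_k+z_{k+2})\qquad(k\geq2).
\end{equation}

Fix $k\geq2$ of the given parity, and put
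$$\zeta'=P_{\geq k}\zeta,\qquad\zeta''=P_{\geq k+2}\zeta,\qquad E_k=\sum_{j\geq k}(\epsilon_j^2+\epsilon_jz_j+q^jz_j^2).$$
By (\ref{FT}) we have $\zeta''+P_{\geq k+2}\Theta\zeta'=P_{\geq k+2}\ell_1F\zeta$. Applying $L_1^\perp$ and using lemma 3.1, we get
\begin{equation}\label{flux}
P_{\geq k+2}\Theta L_2\zeta'=-L_1^\perp\zeta''+e,
\end{equation}
where $e$ lives on levels $j\geq k+2$ and
$$\|P_je\|\leq\epsilon_j+Cq^j(z_{j-2}+z_j+z_{j+2}).$$

We compare the norms of the two sides of (\ref{flux}). The vector $\Theta L_2\zeta'$ has norm $\|L_2\zeta'\|$. It lives on levels $\geq k$, and only $\zeta_k$ contributes to its level $k$. So the square norm of the left side is exactly
$$\|L_2\zeta'\|^2-\|P_k\Theta L_2\zeta_k\|^2=\|L_2\zeta''\|^2+\mu_k^2\|R_1L_2\zeta_k\|^2.$$
The square norm of the right side is at most $\|L_1^\perp\zeta''\|^2+CE_k$. Now
$$L_2-L_1^\perp=L_1L_2-L_1^\perp L_2^\perp,$$
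and the last projection kills $\zeta''$. We obtain
$$\|L_1L_2\zeta''\|^2+\mu_k^2\|R_1L_2\zeta_k\|^2\leq CE_k.$$
The same argument with $\Theta^*$, and with $L_1,L_2$ exchanged, gives $\|L_1R_2\zeta_k\|^2\leq CE_k$.

Thus $\|L_1L_2\zeta_{k+2}\|^2\leq CE_k$ and $\omega(\zeta_{k+2})^2\leq CE_{k+2}\leq CE_k$. Lemma 3.3 gives $z_{k+2}^2\leq CE_k$, and then (\ref{back}) gives $z_k^2\leq CE_k$.

We sum this over $k\geq k_0$. With $z=\|P_{\geq k_0}\zeta\|$ and $f=\|P_{\geq3}F\zeta\|_1$,
$$z^2\leq C\sum_{j\geq k_0}j(\epsilon_j^2+\epsilon_jz_j+q^jz_j^2)\leq C(f^2+fz+k_0q^{k_0}z^2).$$
For $k_0$ large enough, depending only on $n$, this gives $z\leq Cf$. The levels between $2$ and $k_0$ are reached by using (\ref{back}) finitely many times.
\end{proof}

\section{Derivations}

Let $\gamma:u\to auc$ be a translation. A $\gamma$-derivation is a linear map $\delta:A\to H$ with $\delta(xy)=\gamma(x)\delta(y)+\delta(x)y$. It is inner if $\delta(x)=\gamma(x)h-hx$ for some $h\in H$.

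\begin{theorem}
The $\gamma$-derivations have the following properties.

(1) If $\gamma=id$, each of them is in a unique way the sum of an inner one and of one of type $u\to Xu+uY$, with $X,Y\in\mathfrak{so}_n(\mathbb C)$.

(2) If $a\neq\pm1$ and $c\neq\pm1$, they are all inner.

(3) If $n=4$, $c=1$, and $a\in SO_4$ does not have the eigenvalue $1$, there is one which is not inner, and which satisfies $\|\delta(x)\|\leq2\|x\|_1$.
\end{theorem}

\begin{proof}
Take the twist with $K=\mathbb C$, $b=1$ and the given $a,c$. The matrix $\zeta=\delta(u)$ satisfies $F\zeta=0$, and the inner derivations correspond to the matrices $\partial h$. By lemma 2.2 we can subtract one of these so as to have $G\zeta=0$. By theorem 3.1, $\zeta$ then lives on levels $0$ and $1$.

So consider a solution of $F\zeta=0$ living on levels $0$ and $1$. Lemma 3.2 gives $\omega(P_0\zeta)=\omega(P_1\zeta)=0$. On level $0$ all four projections are $1$, hence $P_0\zeta=0$. On level $1$ the projections $L_i^\perp,R_i^\perp$ have rank one on their brackets.

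(1) Here $L_i=R_i$ on level $1$, so $L_1L_2\zeta=0$. This means that $\zeta=Xu+uY$ with scalar matrices $X,Y$. The equation becomes $(X+X^t)u=-u(Y+Y^t)$, so $X+X^t$ and $Y+Y^t$ are opposite scalars, and we can take $X,Y$ antisymmetric. Conversely, such matrices define derivations. For uniqueness, if $\partial h$ has level $1$ then $h$ is a scalar by lemma 2.2.

(2) Here $L_i^\perp\neq R_i^\perp$ on level $1$, so both operators $L_i+R_i$ are invertible there. The proof of (\ref{split}) applies, with no error term, and gives $\zeta=\mu\gamma(u)+\mu'u$ with $\mu,\mu'\in\mathbb C$. Then $F\zeta=(\mu+\mu')(1+\gamma(u)^tu)$. Since $\gamma(u)\neq-u$ we get $\mu'=-\mu$, so $\zeta=\partial\mu$.

(3) Let $e$ be the projection onto a real plane invariant under $a$, and put $X=(a-1)e$. We have $a^tX+X^t=aX^t+X=0$, so
$$u_{ij}\to\begin{pmatrix}a_{ij}&X_{ij}\\0&\delta_{ij}\end{pmatrix}$$
defines a morphism of algebras. If $\phi$ is its upper right entry, $\delta=(\phi\otimes id)\Delta$ is a $\gamma$-derivation. It preserves the levels, and its norm on level $k$ is at most $\|\phi(u^{\otimes k})\|\leq2k$. If $\delta(u)=Xu$ were equal to $\partial h$, then $h$ would be a scalar, and $X$ would be a multiple of $a-1$. This is not the case.
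\end{proof}

\section{Local rigidity}

In this section $5/2<s<\infty$. We fix $N$ and an orthogonal matrix $a_0\in M_n(M_N)$, and the constants may depend on these data.

The left and right multiplications by the entries of $a_0$ on $K=M_N$ define a twist, with $c=1$. Let $\partial_0,G_0,G_0'$ be the corresponding operators, and put
$$\Gamma=(G_0+G_0')/2.$$
By lemma 2.2, $\Gamma\partial_0$ is within $3/4$ of the identity on levels $\geq1$. The involution exchanges left and right, so $\Gamma$ sends the matrices with self-adjoint entries to skew-adjoint elements. In particular $\Gamma\partial_0$ is invertible on the skew-adjoint elements of $M_N\otimes H^s$ which live on levels $\geq1$.

\begin{lemma}
Let $y=au+\zeta$ be an orthogonal matrix over $M_N\otimes H^s$, where $a\in M_n(M_N)$ has self-adjoint entries and $\Gamma\zeta=0$. If $\epsilon=\|a-a_0\|+\|\zeta\|_s$ is small enough, then
$$\|P_{\geq2}\zeta\|\leq C\epsilon\|\zeta\|.$$
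\end{lemma}

\begin{proof}
Put $z=\|\zeta\|$. The relation $y^ty=1$ reads
\begin{equation}\label{nonlin}
u^t(a^ta-1)u+(au)^t\zeta+\zeta^t(au)+\zeta^t\zeta=0.
\end{equation}
This gives $\|a^ta-1\|\leq Cz$. So the matrices of left and right multiplications by the $a_{ij}$ are within $Cz$ of their unitary polar parts. For small $\epsilon$ these polar parts form a twist, and we denote by $F,\partial,G$ its operators.

Write $O(z)$ for an operator having norm at most $Cz$ for both $\|\cdot\|$ and $\|\cdot\|_1$. Up to $O(z)$, the operators $F$ and $\partial$ are
$$\eta\to(au)^t\eta+\eta^t(au),\qquad h\to([(au)_{ij},h]).$$
The composition of these two maps is the commutator with the entries of $u^t(a^ta-1)u$. Hence $F\partial=O(z)$.

The first term of (\ref{nonlin}) lives on levels $\leq2$. So lemma 1.1 gives
$$\|P_{\geq3}F\zeta\|_1\leq Cz\|\zeta\|_1+\|\zeta^t\zeta\|_1\leq C\epsilon z.$$
By lemma 2.2 there is $h$, living on levels $\geq1$, with $G(\zeta-\partial h)=0$ and $\|h\|_1\leq C\epsilon$. Then $\|F\partial h\|_1\leq C\epsilon z$, and theorem 3.1 gives
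$$\|P_{\geq2}(\zeta-\partial h)\|\leq C\epsilon z.$$
Applying $\Gamma$ we get $\|\Gamma\partial h\|\leq C\epsilon z$. Since $\Gamma\partial$ is within $C\epsilon$ of $\Gamma\partial_0$, we have $\|h\|\leq C\epsilon z$, and the result follows.
\end{proof}

\begin{theorem}
Any orthogonal matrix $y$ over $H^s$ which is close enough to $u$ is of the form
$$y=w(auc)w^*,$$
where the unitary $w\in H^s$ and the matrices $a,c\in SO_n$ depend continuously on $y$.
\end{theorem}

\begin{proof}
Take $N=1$ and $a_0=1$. Let $\Pi$ be the real orthogonal projection onto $\{Xu+uY\mid X,Y\in\mathfrak{so}_n(\mathbb R)\}$. For such $X,Y$, and for $h\in H^s$ skew-adjoint with $P_0h=0$, put
$$\zeta=e^X(e^hye^{-h})e^Y-u.$$
The map $(h,X,Y)\to(\Gamma\zeta,\Pi\zeta)$ is smooth. Its differential at the origin, for $y=u$, is
$$(h,X,Y)\to(-\Gamma\partial_0h,\;Xu+uY-\Pi\partial_0h),$$
which is invertible. By the implicit function theorem we can choose $h,X,Y$ continuously in $y$, so that $\Gamma\zeta=\Pi\zeta=0$, with $\epsilon=\|\zeta\|_s$ small.

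Lemma 5.1 gives $\|P_{\geq2}\zeta\|\leq C\epsilon\|\zeta\|$. The entries of $\zeta$ being self-adjoint, $P_{\leq1}\zeta$ is orthogonal to the kernel of $F$ on levels $\leq1$, which was found in the proof of theorem 4.1. From $F\zeta=-\zeta^t\zeta$ we get
$$\|P_{\leq1}\zeta\|\leq C\|FP_{\leq1}\zeta\|\leq C\epsilon\|\zeta\|.$$
Thus $\zeta=0$.
\end{proof}

With matrix coefficients the solutions $au$ need not form a manifold near $a_0u$. We get around this by a symmetry assumption. For $g\in SO_n$ let $\pi_g$ be the translation $u\to ug$, acting trivially on $M_N$.

\begin{theorem}
Let $y$ be an orthogonal matrix over $M_N\otimes H^s$, with $\pi_g(y)=yg$ for all $g\in SO_n$. If $y$ is close enough to $a_0u$, then
$$y=W(au)W^*$$
for some unitary $W\in M_N\otimes H^s$ and some orthogonal $a\in M_n(M_N)$.
\end{theorem}

\begin{proof}
The operators $\partial_0$ and $\Gamma$ intertwine the actions $h\to\pi_g(h)$ and $\zeta\to\pi_g(\zeta)g^{-1}$. We apply the implicit function theorem to $h\to\Gamma(e^hye^{-h})$, on the invariant skew-adjoint elements with $P_0h=0$. This allows us to assume $\Gamma y=0$.

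The representation $V$ of $SO_n$ is irreducible and nontrivial. So Schur's lemma gives $P_0y=0$ and $P_1y=au$, where $a$ has self-adjoint entries and is close to $a_0$. Lemma 5.1, applied to $\zeta=P_{\geq2}y$, gives $\zeta=0$. Finally, $a$ is unitary because $au$ is.
\end{proof}

\section{Translations}

From now on we are in the situation of the theorem in the introduction, and we use $\theta$ as an identification. So the factor $M$ contains two Hopf algebras $A,B$, generated by matrices $u,v$ of sizes $n,m\geq3$, and $H^s_A=H^s_B$. Both Haar functionals are given by the trace $\tau$ of $M$.

\emph{The levels and the translations $\pi_g$ will refer to $A$. The maps $\Delta$ and $\beta_\sigma$ will refer to $B$.}

By the closed graph theorem, $H^s_A$ and $H^s_B$ have the same topology. In particular $A$ and $B$ have the same norm closure. If $s$ is finite we put $s_0=s_1=s$. If $s=\infty$ we put $s_0=3$, and we choose finite numbers $s',s_1\geq3$ giving continuous inclusions $H_A^{s_1}\subset H_B^{s'}\subset H_A^{s_0}$. In both cases
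\begin{equation}\label{cont}
(\sigma,x)\to\beta_\sigma(x)\in M_N\otimes H_A^{s_0}\quad\mbox{is continuous for }x\in H_A^{s_1}.
\end{equation}

Let $T_A$ be the group of translations $u\to auc$ with $a,c\in SO_n$. It is generated by two copies of $SO_n$, that we call its left and right factors. We define $T_B$ in the same way.

\begin{proposition}
We have $n=m$. There is an isomorphism of Lie groups $\Psi:T_B\to T_A$ such that
$$\gamma=\Ad(w_\gamma)\circ\Psi(\gamma),$$
with unitaries $w_\gamma\in H_A^{s_1}$ which can locally be chosen continuous in $\gamma$. After replacing $u$ by $u^t$ if necessary, $\Psi$ maps the left factor onto the left factor, and the right factor onto the right factor.
\end{proposition}

\begin{proof}
The map $\gamma\to\gamma(u)$ is continuous from $T_B$ to $M_n(H_A^{s_1})$. So theorem 5.1 gives the formula for $\gamma$ near the identity. Since $T_B$ is connected and $T_A$ preserves $H_A^{s_1}$, we get it for all $\gamma$ by taking products.

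By corollary 2.1 both groups embed into $Out(M)$. We have just seen that the image of $T_B$ is contained in that of $T_A$, and the converse holds by symmetry. So $\Psi$ is a continuous isomorphism, and comparing dimensions gives $n=m$.

For $n\neq4$ the Lie algebra $\mathfrak{so}_n$ is simple, so $\Psi$ maps factors to factors.

For $n=4$, let $\gamma$ be a left translation of $B$ as in theorem 4.1 (3), with the corresponding $\gamma$-derivation $\delta$. This extends by continuity to $H^s$, and $w_\gamma^*\delta$ restricts to a $\Psi(\gamma)$-derivation of $A$. If the latter were inner then, $A$ being dense in $H^s$, so would be $\delta$. By theorem 4.1 (2), $\Psi(\gamma)$ lies in one of the two factors of $T_A$. Such elements $\gamma$ are dense in the left factor of $T_B$. So the image of this factor lies in the union of the two factors of $T_A$, hence, being a group, in one of them. The same applies to the right factor, by transposition, and the conclusion follows since $\Psi$ is bijective.
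\end{proof}

\section{Finite dimensional representations}

We assume from now on that $u$ has been chosen as in proposition 6.1.

\begin{definition}
A $*$-representation $\sigma:B\to M_N$ is called linear if
$$\beta_\sigma(u)=W(au)W^*$$
for some unitary $W\in M_N\otimes M$ and some orthogonal $a\in M_n(M_N)$.
\end{definition}

By proposition 6.1, the evaluations at points of $SO_n$ are linear. Direct sums of linear representations are linear. So are their tensor products $(\sigma\otimes\sigma')\Delta$, because the associated morphism is $(id\otimes\beta_{\sigma'})\beta_\sigma$.

\begin{proposition}
Let $\sigma_0:B\to M_N$ be a direct sum of evaluations at points of $SO_n$. Then all representations $\sigma$ close enough to $\sigma_0$ are linear.
\end{proposition}

\begin{proof}
By proposition 6.1 there is a diagonal unitary $W_0\in M_N\otimes H_A^{s_1}$ such that, for $\sigma=\sigma_0$, the morphism
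$$\alpha_\sigma=\Ad(W_0^*)\circ\beta_\sigma$$
is a direct sum of left translations of $A$. We write $\alpha_{\sigma_0}(u)=a_0u$. In order to use theorem 5.2 we have to make $\alpha_\sigma$ equivariant.

Write $\pi_g=\Ad(w_g)\circ\pi_g'$, where $\pi_g'$ is a right translation of $B$. Since $\beta_\sigma$ commutes with $\pi_g'$, the unitary $Z_g=\beta_\sigma(w_g)(1\otimes w_g^*)$ satisfies
$$\beta_\sigma\pi_g=\Ad(Z_g)\pi_g\beta_\sigma.$$
It does not change when $w_g$ is multiplied by a scalar. As $w_{gh}$ is a scalar multiple of $\pi_g(w_h)w_g$, we get $Z_{gh}=Z_g\pi_g(Z_h)$. So $Y_g=W_0^*Z_g\pi_g(W_0)$ satisfies
$$\alpha_\sigma\pi_g=\Ad(Y_g)\pi_g\alpha_\sigma,\qquad Y_{gh}=Y_g\pi_g(Y_h).$$
By (\ref{cont}), it is a continuous function of $(\sigma,g)$ with values in $M_N\otimes H_A^{s_0}$.

The morphism $\alpha_{\sigma_0}$ commutes with $\pi_g$. So for $\sigma=\sigma_0$ the diagonal matrix $Y_g$ has scalar entries. These are characters of $SO_n$, hence $Y_g=1$. It follows that for $\sigma$ close to $\sigma_0$ the element $Y=\int Y_g\,dg$ is close to $1$ in $M_N\otimes H_A^{s_0}$, and so is $U=Y(Y^*Y)^{-1/2}$.

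From $Y_g\pi_g(Y)=Y$ we get $Y_g\pi_g(U)=U$. Thus $\Ad(U^*)\alpha_\sigma$ commutes with all the $\pi_g$, and theorem 5.2 applies to $U^*\alpha_\sigma(u)U$.
\end{proof}

We use now Chirvasitu's theorem that $O_n^+$ is topologically generated by $O_n$ and by the diagonal quantum subgroup dual to $\mathbb Z_2^{*n}$ (\cite{ch}, section 3). It says that a vector of $V^{\otimes k}$ which is fixed by these two subgroups is fixed by $O_n^+$.

\begin{proposition}
There are linear representations $\sigma_j$ such that the normalised traces $tr\circ\sigma_j$ converge pointwise to $\tau$ on $B$.
\end{proposition}

\begin{proof}
Let $\xi\in V^{\otimes k}$ satisfy $\sigma(v^{\otimes k})(\xi\otimes1)=\xi\otimes1$ for all linear $\sigma$. We claim that $\xi$ is fixed by $O_n^+$. It is certainly fixed by $SO_n$.

Let $\sigma_0$ be a multiple of the sum of the evaluations at all diagonal matrices in $SO_n$. Then $\sigma_0(v_{ij})=\delta_{ij}g_i$, where the $g_i\in M_N$ are symmetries of trace zero. By proposition 7.1, the representation
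$$v_{ij}\to\delta_{ij}U_ig_iU_i^*$$
is linear for all unitaries $U_i$ close to $1$. So if $\xi_{i_1\ldots i_k}\neq0$, the word $i_1\ldots i_k$ in the symmetries $U_ig_iU_i^*$ equals $1$. By analyticity this holds for all unitaries $U_i$, that is, for all $n$-tuples of symmetries of trace zero in $M_N$.

If this word were nontrivial in $\mathbb Z_2^{*n}$, it would survive, together with the generators, in a finite quotient. A multiple of the regular representation of this quotient would give a contradiction, for a suitable $N$. Thus $\xi$ is fixed by the dual of $\mathbb Z_2^{*n}$. In particular it is fixed by the diagonal reflections, hence by $O_n$, and the claim follows.

Choose a sequence $\sigma'_l$, $l\geq1$, which is dense among the linear representations of each dimension, and put $\varphi=\sum_l2^{-l}tr\circ\sigma'_l$. By strict convexity of Hilbert spaces, the fixed vectors of the contraction $\varphi(v^{\otimes k})$ are the above vectors $\xi$. The projection onto the $O_n^+$-fixed vectors is $\tau(v^{\otimes k})$. So by the mean ergodic theorem the Ces\`aro means of the convolution powers of $\varphi$ converge to $\tau$. Each of these means is a limit of normalised traces of direct sums of tensor products of the $\sigma'_l$.
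\end{proof}

\section{The comultiplication}

We want to pass to the limit along the $\sigma_j$. For this purpose the unitaries $W$ must be kept from escaping to high levels. This is done by a spectral gap argument, related to the Akemann--Ostrand property (\cite{ve1}).

\begin{lemma}
We have $\|P_{\geq k}W\|\to0$ as $k\to\infty$, uniformly over all $N,\sigma,W,a$ as in definition 7.1.
\end{lemma}

\begin{proof}
On $M_N\otimes H$, let $x_{ij}$ be the left multiplication by $\beta_\sigma(u_{ij})$, and let $r_{ij}$ be the right multiplication by $(au)_{ij}$. We have $x_{ij}W=r_{ij}W$, hence $\sum x_{ij}r_{ij}W=nW$. With
$$Q=\sum_{ij}x_{ij}r_{ij}^-,\qquad E=\sum_{ij}[x_{ij},r_{ij}^+],$$
this reads $(n-Q-Q^*)W=EW$. Since $\sum x_{ij}^2=n$ and $\|\hat r^-\|\leq\sqrt q$, we have $2\|Q\|\leq2\sqrt{nq}<n$. So
$$W=(n-Q-Q^*)^{-1}EW,$$
and the Neumann series of the inverse converges uniformly in all the data.

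Approximate $u_{ij}$ in norm by an element of $B$, apply $\Delta$, and approximate the second legs by elements of $A$. We see that $\beta_\sigma(u_{ij})$ is approximated in norm, uniformly in $\sigma$, by finite sums $\sum_l\sigma(b_l)\otimes y_l$ with fixed $b_l\in B$ and $y_l\in A$. The norms of the $\sigma(b_l)$ are bounded independently of $\sigma$.

By (\ref{almost}), it follows that $\|P_{\geq k}E\|\to0$ uniformly. It follows also that $(n-Q-Q^*)^{-1}$ is uniformly approximated by operators which change the level by a bounded amount. These two facts give the result.
\end{proof}

\begin{proposition}
There are a unitary $W\in M\bar\otimes M$ and an orthogonal matrix $a\in M_n(M)$ such that $\Delta(u)=W(au)W^*$.
\end{proposition}

\begin{proof}
Let $\sigma_j:B\to M_{N_j}$ be as in proposition 7.2, with corresponding $W_j,a_j$. Let $D$ be a tracial ultraproduct of the algebras $M_{N_j}$. The sequence $(\sigma_j)$ is trace preserving on $B$, so it gives an inclusion $M\subset D$.

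By lemma 8.1, the unitary $W'=(W_j)$ of the ultraproduct of the algebras $M_{N_j}\otimes M$ belongs to $D\bar\otimes M$. The sequence $(\beta_{\sigma_j}(x))$ represents $\Delta(x)$ for $x\in B$, hence for $x\in M$ by $L^2$-continuity. With $a'=(a_j)$ we get
$$\Delta(u)=W'(a'u)W'^*.$$

It remains to descend from $D$ to $M$. Let $\mathcal E=\langle D,e\rangle$ be the basic construction for $M\subset D$. This is a semifinite factor, with $e\mathcal Ee=Me$ and $Tr(e)=1$. The projection $W'^*(e\otimes1)W'$ commutes with the entries of $a'u$. By corollary 2.1 it is of the form $e'\otimes1$, and $Tr(e')=1$.

Choose $x\in\mathcal E$ with $x^*x=e'$ and $xx^*=e$. Then $W=W'(x^*\otimes1)$ is a unitary of $Me\bar\otimes M$, and $W^*\Delta(u)W=(xa'x^*)u$. The matrix $a=xa'x^*$ is orthogonal because $au$ is.
\end{proof}

We use now the torsion-freeness of the dual of $O_n^+$ (\cite{vo}, section 7). It implies that any action of $O_n^+$ on a full matrix algebra is given by conjugation with a unitary corepresentation.

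\begin{proposition}
In proposition 8.1 we can take $W=\Delta(w)(1\otimes w^*)$, where $w\in M$ is a unitary.
\end{proposition}

\begin{proof}
The two sides of $(\Delta\otimes id)\Delta(u)=(id\otimes\Delta)\Delta(u)$ are conjugates of matrices of type $a'u$, with $a'$ orthogonal over $M\bar\otimes M$. The conjugating unitaries are $(\Delta\otimes id)(W)$ and $(id\otimes\Delta)(W)W_{23}$. By corollary 2.1 there is a unitary $\Omega\in M\bar\otimes M$ such that
$$(id\otimes\Delta)(W)W_{23}=(\Delta\otimes id)(W)\Omega_{12}.$$

Consider the unitary $\mathcal V\in M\bar\otimes B(H)$ given by $\mathcal V(y\otimes x)=\Delta(x)(y\otimes1)$. It satisfies $\mathcal V(1\otimes x)\mathcal V^*=\Delta(x)$ and $(\Delta\otimes id)(\mathcal V)=\mathcal V_{23}\mathcal V_{13}$. For $Z=\mathcal V^*W$ the above identity becomes
$$(\Delta\otimes id)(Z)=Z_{13}Z_{23}\Omega_{12}^*.$$
Thus $z\to Z(1\otimes z)Z^*$ is, after flipping the legs, a right coaction on $B(H)$.

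Take $z$ to be a rank one projection, and put $z_0=(\tau\otimes id)(Z(1\otimes z)Z^*)$. By invariance of $\tau$, the operator $1\otimes z_0$ commutes with $Z$. Since $\tau$ is a trace, $Tr(z_0)=1$. So $z_0$ has a finite dimensional eigenspace $\mathcal F\neq0$, and $Z$ restricts to a unitary of $M\otimes B(\mathcal F)$.

By torsion-freeness this restriction is $Z_0(y\otimes1)$, where $Z_0$ is a unitary corepresentation and $y\in M$ is a unitary. Replacing $W$ by $W(y^*\otimes1)$ and $a$ by $yay^*$, we may assume $y=1$.

Let $(z_{ij})$ be the matrix of $Z_0$ in an orthonormal basis $(f_i)$ of $\mathcal F$. From $\mathcal V=WZ^*$ we get
$$\Delta(f_j)=W\sum_iz_{ji}^*\otimes f_i.$$
The vectors $g_l=\sum_jf_jz_{jl}$ are not all zero, because $Z_0$ is unitary, and they satisfy
$$\Delta(g_l)=W\sum_{ijk}z_{ji}^*z_{jk}\otimes f_iz_{kl}=W(1\otimes g_l).$$
Thus $\Delta(g_l^*g_l)=1\otimes g_l^*g_l$ in $L^1(M\bar\otimes M)$. Applying $\tau\otimes id$ shows that $g_l^*g_l$ is a scalar. So some $g_l$ is a nonzero multiple of a unitary $w$, and $\Delta(w)=W(1\otimes w)$.
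\end{proof}

\section{Rigidity}

We can now prove the theorem stated in the introduction.

\begin{theorem}
In the situation of section 6 we have $n=m$, and one of the matrices $u,u^t$ is equal to $w(ovc)w^*$, with $w\in M$ unitary and $o,c\in O_n$.
\end{theorem}

\begin{proof}
We have $n=m$ by proposition 6.1, and we choose between $u$ and $u^t$ as explained there. By proposition 8.2, the matrix $u'=w^*uw$ satisfies
$$\Delta(u'_{ij})=\sum_ka_{ik}\otimes u'_{kj}.$$
The entries of $u'$ are linearly independent and have trace zero. So coassociativity shows that $a$ is a corepresentation, and applying $\tau\otimes id$ shows that it has no fixed vector. The nontrivial irreducible corepresentations have dimensions $n<d_2<d_3<\ldots$, so $a=ovo^*$ with $o\in U_n$. Since $a$ and $v$ have self-adjoint entries, $o^*\bar o$ is a scalar, and we may take $o\in O_n$.

The matrix $x=o^tu'$ satisfies $\Delta(x_{ij})=\sum_kv_{ik}\otimes x_{kj}$. So the entries of the unitary matrix $c=v^tx$ satisfy $\Delta(c_{ij})=1\otimes c_{ij}$, and are scalars. They are real because $x=vc$ has self-adjoint entries. Thus $u'=ovc$.
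\end{proof}

\begin{corollary}
The $*$-algebras $H^\infty(O_n^+)$ with $n\geq3$ are pairwise non-isomorphic. The $*$-automorphisms of $H^\infty(O_n^+)$ extend to $L^\infty(O_n^+)$, and their image in $Out(L^\infty(O_n^+))$ is
$$\big((O_n\times O_n)/\{\pm1\}\big)\rtimes\mathbb Z_2.$$
\end{corollary}

\begin{proof}
The algebra $H^\infty$ is stable under holomorphic functional calculus in the reduced $C^*$-algebra (\cite{ve2}). So a $*$-isomorphism between two such algebras preserves spectral radii, and extends to the reduced $C^*$-algebras. These have a unique trace (\cite{vv}), so it extends to the von Neumann algebras, and theorem 9.1 applies.

The translation $u\to auc$ is trivial only for $(a,c)=\pm(1,1)$, and otherwise it is outer by corollary 2.1. A translation composed with the transposition is outer as well, because conjugation by it exchanges the left and right factors in $Out(M)$.
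\end{proof}

Thus the linear span of the variables $u_{ij}$ studied in \cite{bc} can be recovered, up to a unitary conjugation, from the abstract $*$-algebra $H^\infty(O_n^+)$.

Observe that once propositions 6.1 and 7.1 are known, the rest of the proof uses only the equality of the two reduced $C^*$-algebras. The exponent $5/2$ comes from the derivative lost in theorem 3.1, together with the rapid decay inequality. We do not know whether these two propositions hold without a regularity assumption.

\end{document}
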